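\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vb}{\overline{\varphi}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
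\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Eisenstein maximal ideals and modular units]
{Cuspidal subgroups and Eisenstein maximal ideals:\\ a short proof via modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11G18, Secondary: 11F33, 11F80, 11G16}
\keywords{Eisenstein series, Eisenstein ideal, cuspidal subgroup, modular units}

\begin{abstract}
Ribet conjectured, for square-free $N$, that every Eisenstein maximal ideal
annihilates a non-zero point of the cuspidal subgroup of $J_0(N)$. Yoo proved
this. Banerjee, Kumar and Majumdar extended it, in residual characteristic
prime to $6N$, to certain non-square-free levels, where non-rational ideals
appear. We give a short proof of their theorem which is valid for every $N$.
The proof computes no periods, no $L$-values and no group orders. It rests on
the integrality of the logarithmic derivative of a modular unit. The same fact
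also determines the cuspidal subgroups associated with their non-rational
Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

The congruence $\tau(n)\equiv\sigma_{11}(n) \pmod{691}$ of Ramanujan is the
prototype of a congruence between a cusp form and an Eisenstein series. In
weight two, such congruences are reflected in the geometry of modular curves.
For prime level $N$, Ogg found that the difference of the two cusps has order
equal to the numerator of $\frac{N-1}{12}$ in the Jacobian, and
Mazur~\cite{Ma} showed that Eisenstein congruences occur exactly at the prime
factors of this number. One may ask whether the cusps account for all
Eisenstein congruences at an arbitrary level.

To make the question precise, let $C_N$ be the cuspidal subgroup of $J_0(N)$,
that is, the group of classes of degree zero divisors supported on the cusps of
$X_0(N)$. It is finite by the Manin--Drinfeld theorem. Let $\T=\T(N)$ be the
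ring of endomorphisms of $J_0(N)$ generated by the Hecke operators $T_r$ for
all primes $r$, where $T_r=U_r$ if $r\mid N$. A maximal ideal $\m\subset\T$ of
residual characteristic $\ell$ carries a semisimple representation
$\rho_\m:\Gal(\overline\Q/\Q)\to\mathrm{GL}_2(\T/\m)$. At a prime
$r\nmid \ell N$ it is unramified, and $\Frob_r$ has trace $T_r$ and
determinant $r$.

\begin{definition}
The ideal $\m$ is \emph{Eisenstein} if $\rho_\m$ is reducible. It is then
\emph{rational} if $\rho_\m$ is the sum of the trivial character and the mod
$\ell$ cyclotomic character $\overline\chi_\ell$, and \emph{non-rational}
otherwise.
\end{definition}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Ribet's conjecture away from $6N$]\label{main}
Let $N$ be any positive integer, and let $\m$ be an Eisenstein maximal ideal of
$\T(N)$ of residual characteristic $\ell\nmid 6N$. Then $C_N[\m]\neq0$.
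\end{theorem}

Ribet's original conjecture concerns square-free $N$. It was proved by
Yoo~\cite{Y1}, who went on to treat rational ideals at general
level~\cite{Y2}. Ren~\cite[Theorem 1.1]{Ren} showed for odd $N$ that the
support of $C_N$ away from $6N$ consists of the maximal Eisenstein ideals.
Banerjee, Kumar and Majumdar~\cite[Theorem 1.3]{BKM} obtained
Theorem~\ref{main} for $N=p^kN_2$, where $k\ge2$ and $N_2$ is a product of
distinct primes congruent to $\pm1$ modulo $p^{\lfloor k/2\rfloor}$.

Both \cite{Ren} and \cite{BKM} find the order of the cuspidal subgroup
associated with an Eisenstein series by the method of Stevens~\cite{St2}, as
does the recent work of Lupoian~\cite{Lu} on intermediate modular curves. This
method needs the residues of the series at all cusps, a criterion for its
periods in terms of twisted $L$-values, and a non-vanishing theorem modulo
$\ell$ for generalized Bernoulli numbers. In \cite{BKM} the order is then
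compared with the index of an Eisenstein ideal.

Our proof uses none of these steps, and it runs as follows. The ideal $\m$
comes from an Eisenstein series $E$ with $a_1(E)=1$ which is congruent to a
cusp form. The divisor of residues of $E$ is therefore $\beta D$, where $D$ is
$\ell$-adically integral and $\beta$ is an integral non-unit. If $D$ were
principal, $E/\beta$ would be an integral combination of logarithmic
derivatives of modular units. These have integral $q$-expansions by Gauss's
lemma, whereas $a_1(E/\beta)=1/\beta$. Hence the class of $D$ is a non-zero
Hecke eigenvector belonging to $\m$.

The idea of comparing $C_N$ with integral Eisenstein series through
logarithmic derivatives, without computing any order, is taken from Ribet and
Wake~\cite{RW}, who use it at square-free level. The use of Gauss's lemma for
modular units goes back to Kubert and Lang~\cite[Chapter 4]{KL}. The passage
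from a congruence to the vanishing of all constant terms is Mazur's, and it
appears also in \cite{BM} and \cite{BKM}. What we add is the observation that
these ideas prove Theorem~\ref{main} at every level, together with a brief
construction of $E$. The proof occupies \S\S\ref{sec:eis}--\ref{sec:ribet}. It
includes the rational ideals, and it quotes only general facts about modular
forms, each stated where it is needed.

Although we do not need the order formula of \cite{BKM}, our argument yields it
as well. Let $\varphi$ be a primitive Dirichlet character of conductor $f>1$,
and let $\xi$, of conductor $n$, be the primitive character attached to
$\varphi^2$. We write $\tau(\cdot)$ for Gauss sums, $B_{2,\overline\xi}$ for
the generalized Bernoulli number, and $\phi$ for Euler's function. The series
$E_{\varphi,M,L}$ and its cuspidal subgroup are defined in \S\ref{sec:order}.

\begin{theorem}\label{order}
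Let $N=N_1ML$, where $N_1$ is a multiple of $f^2$ with the same prime factors
as $f$, and $ML$ is square-free and prime to $f$. Assume that $\varphi(s)=\pm1$
for all primes $s\mid L$. Put $R=\Z[\frac1{6N},\zeta_f,\varphi]$ and
\begin{equation}\label{beta}
\beta=-\frac{N_1M\phi(L)}{4fn}\cdot\frac{\tau(\vb)}{\tau(\overline\xi)}\cdot
B_{2,\overline\xi}\prod_{p\mid fM}\Bigl(1-\frac{\xi(p)}{p^2}\Bigr).
\end{equation}
Then $C_N(E_{\varphi,M,L})$ is a cyclic $\Z[\varphi]$-module contained in
$J_0(N)(\Q(\zeta_f))$, and
\[
C_N(E_{\varphi,M,L})\otimes_{\Z[\varphi]}R\simeq R/(\beta).
\]
\end{theorem}

This covers all the levels and characters of \cite[Theorem 1.2]{BKM}. The
tensor product there is written over $\Z$. That makes no difference for
quadratic $\varphi$, but in general it has to be taken over $\Z[\varphi]$
(cf.\ Example~\ref{ex725}).

\section{Eisenstein series for \texorpdfstring{$\Ga_0(N)$}{Gamma0(N)}}
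\label{sec:eis}

\subsection{Conventions}
Fix a prime $\ell\nmid 6N$ and an isomorphism $\CC\simeq\overline\Q_\ell$. Let
$\cO\subset\CC$ be the resulting valuation ring and $\lambda$ its maximal
ideal, so that $\cO/\lambda=\overline\F_\ell$. All congruences are modulo
$\lambda$. Congruences between $q$-expansions $G=\sum_{n\geq 0} a_n(G)q^n$ are
coefficientwise. We write
\[
M_2(N)=S_2(N)\oplus\cE_2(N)
\]
for the decomposition of the complex weight two forms on $\Ga_0(N)$ into cusp
forms and Eisenstein series. The space $\cE_2(N)$ consists of the forms
orthogonal to $S_2(N)$ for the Petersson product \cite[\S5.11]{DS}.

We use the \emph{$q$-expansion principle} in the following form
(\cite[\S1.6]{Ka}, \cite[VII.3]{DR}). A form of level prime to $\ell$ whose
expansion at $\infty$ has coefficients in $\cO$ is a Katz modular form over
$\cO$, and its reduction modulo $\lambda$ is determined by its weight and its
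reduced expansion at $\infty$. In particular, if $G\equiv0$, then the constant
terms of $G$ at all cusps lie in $\lambda$.

\subsection{The series \texorpdfstring{$E_\varphi$}{E}}
Put $V_dG(z)=G(dz)$. For a primitive Dirichlet character $\varphi$ of conductor
$f$, let
\[
E_\varphi=a_0+\sum_{b,c\ge1}\varphi(c)\,\vb(b)\,b\,q^{bc},
\]
where $a_0=0$ if $f>1$, and $a_0=-\frac1{24}$ for the trivial character
$\varphi=\one$. Then
\begin{equation}\label{euler}
\sum_{n\ge1}\frac{a_n(E_\varphi)}{n^{s}}=\prod_p Q_p(p^{-s})^{-1},\qquad
Q_p(X)=(1-\varphi(p)X)(1-p\,\vb(p)X).
\end{equation}
If $f>1$, then $V_dE_\varphi\in\cE_2(N)$ whenever $df^2\mid N$. The series
$E_\one$ is not modular, but $V_dE_\one-\frac1dE_\one\in\cE_2(N)$ for $d\mid N$
\cite[Theorem 4.6.2]{DS}.

The next lemma is well known (cf.\ \cite[II.5]{Ma}). It is needed only for
rational ideals.

\begin{lemma}\label{hasse}
Let $a,b\in\cO$. If some $G\in M_2(N)$ with coefficients in $\cO$ satisfies
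$G\equiv aE_\one+b$, then $a\equiv b\equiv0$.
\end{lemma}

\begin{proof}
Reduce $G$, $a$ and $b$ modulo $\lambda$, and work on a connected component of
the modular curve of full level $3N$ over $\overline\F_\ell$. Let $A$ and $B$
be the reductions of the level one Eisenstein series of weights $\ell-1$ and
$\ell+1$ with constant term $1$. Their $q$-expansions are $1$ and $-24E_\one$,
and they have no common zero \cite[Theorem 2]{SD}. The form $A$ is the Hasse
invariant, so it has a simple zero at any supersingular point $x$
\cite[Theorem 12.4.3]{KM}.

The form $H=AG+\frac a{24}B$ has weight $\ell+1$ and $q$-expansion $b$. Hence
$H^{\ell-1}=b^{\ell-1}A^{\ell+1}$. If $b\ne0$, the orders of vanishing at $x$
give $(\ell-1)\mid(\ell+1)$, which is false for $\ell\ge5$. So $b=0$ and $H=0$.
Evaluating $H$ at $x$ gives $a=0$.
\end{proof}

\section{Classification of Eisenstein maximal ideals}\label{sec:class}

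Let $\m$ be an Eisenstein maximal ideal of residual characteristic $\ell$. In
this section we lift $\m$ to an Eisenstein series of level $N$. Such lifts were
predicted by Faltings and Jordan~\cite{FJ}, and versions of the results below
are found in \cite{BKM,Ren,Y2}.

Since $\T$ is finite and free over $\Z$, there is a normalized eigenform
$F\in S_2(N)$ for all the Hecke operators such that $\m$ is the kernel of
\[
\T\to\cO/\lambda,\qquad T_r\mapsto a_r(F).
\]
By newform theory, $F$ is a linear combination of the $V_dg$ with
$d\mid N/N_g$, where $g$ is a newform of some level $N_g\mid N$. Moreover
$a_r(F)=a_r(g)$ for $r\nmid N$, and $a_p(g)=0$ if $p^2\mid N_g$ \cite{AL}.

The representation $\rho=\rho_\m\otimes\overline\F_\ell$ is the semisimplified
mod $\ell$ representation of $g$. We recall three properties of it, which hold
for any newform of weight two on $\Ga_0(N_g)$ with $\ell\nmid N_g$. Here $G_p$
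is a decomposition group at $p$.

\begin{enumerate}
\item[(a)] The prime-to-$\ell$ Artin conductor of $\rho$ divides $N_g$
\cite{Ca,Li}.
\item[(b)] If $p\ne\ell$ and $p^2\nmid N_g$, the semisimplification of
$\rho|_{G_p}$ is unramified. The eigenvalues of $\Frob_p$ are the reductions of
the roots of $X^2-a_p(g)X+p$ if $p\nmid N_g$, and of $a_p(g)$ and $p\,a_p(g)$
if $p\,\|\,N_g$ \cite[Theorem 3.1]{DDT}.
\item[(c)] If $a_\ell(g)\equiv0$, then $\rho|_{G_\ell}$ is irreducible.
Otherwise it has an unramified one-dimensional quotient on which $\Frob_\ell$
acts by $a_\ell(g)$ \cite[Theorems 2.5, 2.6]{Ed}.
\end{enumerate}

\begin{lemma}\label{eigen}
There is a primitive Dirichlet character $\varphi$ of conductor $f$, with
$f^2\mid N$, such that $a_r(F)\equiv\varphi(r)+r\,\vb(r)$ for all primes
$r\nmid N$, and such that each prime $p\mid N$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $p^2\mid N$ and $a_p(F)=0$;
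\item[(ii)] $p\nmid f$, and $a_p(F)$ is congruent to $\varphi(p)$ or to
$p\,\vb(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\rho$ is a sum of two characters with product
$\overline\chi_\ell$. By (c), one of them, say $\epsilon$, is unramified at
$\ell$ and has $\epsilon(\Frob_\ell)\equiv a_\ell(F)$. Let $\varphi$ be the
Teichm\"uller lift of $\epsilon$, viewed as a primitive Dirichlet character,
and let $f$ be its conductor. The prime-to-$\ell$ conductor of
$\rho=\epsilon\oplus\epsilon^{-1}\overline\chi_\ell$ is $f^2$, so $f^2\mid N$
by (a). The congruence for $a_r(F)$ holds for $r=\ell$ by the choice of
$\epsilon$, and for $r\ne\ell$ by taking traces.

Let $p\mid N$ and $e=v_p(N/N_g)$. On the span of the $V_dg$, the operator $U_p$
is annihilated by
\[
X^{e-1}(X^2-a_p(g)X+p)\quad\text{if }p\nmid N_g,\qquad
X^e(X-a_p(g))\quad\text{if }p\mid N_g.
\]
Suppose that (i) fails. Then $p^2\nmid N_g$, and $a_p(F)$ is a root of the
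factor in parentheses. By (b), $\epsilon$ is unramified at $p$ and $a_p(F)$
reduces to an eigenvalue of $\rho(\Frob_p)$. This is (ii).
\end{proof}

\begin{proposition}\label{lift}
There is an eigenform $E\in\cE_2(N)$ for all the Hecke operators, with
coefficients in $\cO$, such that $a_1(E)=1$ and $E\equiv F$.
\end{proposition}

\begin{proof}
For each $p\mid N$ we choose $\alpha_p\equiv a_p(F)$ as follows. In case (i),
take $\alpha_p=0$. In case (ii), take $\alpha_p=\varphi(p)$ if
$a_p(F)\equiv\varphi(p)$, and $\alpha_p=p\,\vb(p)$ otherwise. Then
\[
P_p(X)=Q_p(X)/(1-\alpha_pX)
\]
is a polynomial. Its degree is $0$ if $p\mid f$. If $p\nmid f$, its degree is
$2$ in case (i) and $1$ in case (ii). So $\deg P_p\le v_p(N/f^2)$ in all cases,
and we may put
\[
E=\prod_{p\mid N}P_p(V_p)\,E_\varphi=\sum_{d\mid N/f^2}c_d\,V_dE_\varphi,
\qquad c_d\in\cO .
\]
By \eqref{euler},
\begin{equation}\label{eulerE}
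\sum_{n\ge1}\frac{a_n(E)}{n^{s}}
=\prod_{p\mid N}(1-\alpha_pp^{-s})^{-1}\prod_{r\nmid N}Q_r(r^{-s})^{-1}.
\end{equation}
Each Euler factor is congruent to that of $F$, so $a_n(E)\equiv a_n(F)$ for all
$n\ge1$. It remains to show that $E\in\cE_2(N)$ and $a_0(E)\equiv0$, for then
\eqref{eulerE} shows that $E$ is an eigenform. Both assertions are clear if
$f>1$.

Let $f=1$, and put $c=\sum_d c_d/d=\prod_{p\mid N}P_p(1/p)$. Then
$E-cE_\one\in\cE_2(N)$, and
\[
F-(E-cE_\one)\equiv cE_\one-a_0(E).
\]
Lemma~\ref{hasse} gives $c\equiv a_0(E)\equiv0$. Now $P_p(1/p)=0$ unless
$\alpha_p=p$. In that case $p\not\equiv1$ by our choice of $\alpha_p$, so
$P_p(1/p)=1-1/p$ is a unit. Thus $c$ is either zero or a unit. Therefore $c=0$
and $E\in\cE_2(N)$.
\end{proof}

\section{Boundary of Eisenstein series and modular units}\label{sec:boundary}

\subsection{The boundary map}
Let $\D_N$ be the group of degree zero divisors supported on the cusps of
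$X_0(N)$. For $G\in M_2(N)$, the differential $G\,dq/q$ on $X_0(N)$ has at most
simple poles, all at cusps. Let $\delta(G)\in\D_N\otimes\CC$ be its divisor of
residues. The coefficient of a cusp in $\delta(G)$ is its width times the
constant term of $G$ there. The kernel of $\delta$ is $S_2(N)$, so $\delta$ is
injective on $\cE_2(N)$.

The operator $T_r$ acts on differentials by a pullback followed by a trace. We
let it act on divisors, and hence on $J_0(N)$, by pullback and pushforward
along the same two maps. Taking the divisor of residues commutes with both
operations, so
\begin{equation}\label{equiv}
\delta(T_rG)=T_r\,\delta(G)\qquad\text{for all primes } r.
\end{equation}
The transposed action of $\T$ on $J_0(N)$ is conjugate to this one by the
Atkin--Lehner involution $w_N$, which preserves $C_N$. Hence
Theorem~\ref{main} does not depend on which of the two actions is used.

\subsection{Modular units}
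A \emph{modular unit} is a non-zero meromorphic function $u$ on $X_0(N)$ whose
divisor is supported on the cusps. Thus $C_N$ is the quotient of $\D_N$ by the
divisors of modular units. Put $\dlog u=\frac qu\frac{du}{dq}$. This is an
element of $M_2(N)$, and $\delta(\dlog u)=\dv u$.

\begin{lemma}\label{units}
If $u$ is a modular unit, then $\dlog u$ lies in $\cE_2(N)$ and has
coefficients in $\cO$.
\end{lemma}

\begin{proof}
For a holomorphic differential $\omega$ on $X_0(N)$, Stokes' theorem gives
\[
\int\frac{du}u\wedge\overline\omega
=\int d\bigl(\log|u|^2\,\overline\omega\bigr)=0,
\]
since logarithmic singularities contribute no boundary terms. So $\dlog u$ is
orthogonal to $S_2(N)$.

For large $k$, the functions $\Delta^ku$ and $\Delta^ku^{-1}$ are cusp forms on
$\Ga_0(N)$. The space of cusp forms of weight $12k$ has a basis in $\Z[[q]]$
\cite[Theorem 3.52]{Sh}, and $\Delta$ is invertible in $\Z((q))$. Hence the
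coefficients of $u$ span a finitely generated subgroup of $\CC$, and one of
them has least valuation. The same holds for $u^{-1}$. We can therefore choose
$c,c'\in\CC^\times$ such that $cu$ and $c'u^{-1}$ lie in $\cO((q))$ and are
non-zero modulo $\lambda$. Their product $cc'$ is then non-zero modulo
$\lambda$, because $\overline\F_\ell((q))$ is a field. So $cu$ is invertible in
$\cO((q))$, and $\dlog u=\dlog(cu)$ has coefficients in $\cO$.
\end{proof}

\begin{proposition}\label{key}
Let $E\in\cE_2(N)$ have $a_1(E)=1$, and suppose that $\delta(E)=\beta D$ with
$\beta\in\CC$ and $D\in\D_N\otimes\cO$. If $a\in\cO$ annihilates the class
$[D]\in C_N\otimes\cO$, then $a\in\beta\cO$.
\end{proposition}

\begin{proof}
We have $aD=\sum_ic_i\dv u_i$ for some modular units $u_i$ and some
$c_i\in\cO$. The Eisenstein series $aE$ and $\beta\sum_ic_i\dlog u_i$ have the
same boundary, so they are equal. Comparing coefficients of $q$ and using
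Lemma~\ref{units}, we get $a=\beta\sum_ic_i\,a_1(\dlog u_i)\in\beta\cO$.
\end{proof}

\section{Ribet's conjecture}\label{sec:ribet}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $F$ and $E$ as in Proposition~\ref{lift}. Since $E-F\equiv0$, the
$q$-expansion principle shows that the non-zero divisor
$\delta(E)=\delta(E-F)$ has all its coefficients in $\lambda$. Let
$\beta\in\lambda$ be a coefficient of least valuation, and put
$D=\delta(E)/\beta\in\D_N\otimes\cO$. As $1\notin\beta\cO$,
Proposition~\ref{key} shows that $[D]\ne0$ in $C_N\otimes\cO$. By
\eqref{equiv}, we have $T_r[D]=a_r(E)[D]$ for every prime $r$.

Suppose that $C_N[\m]=0$. Since $C_N$ is finite, its localization at $\m$
vanishes, so some $t\in\T\smallsetminus\m$ annihilates $C_N$. Write $t$ as a
polynomial in the $T_r$ with integer coefficients. It multiplies $[D]$ by the
value of this polynomial at the $a_r(E)$. That value is a unit of $\cO$,
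because $a_r(E)\equiv a_r(F)$ and $t\notin\m$. Hence $[D]=0$, a contradiction.
\end{proof}

\section{Cuspidal subgroup associated with
\texorpdfstring{$E_{\varphi,M,L}$}{E(phi,M,L)}}\label{sec:order}

This section is not needed for Theorem~\ref{main}. We adopt the notation of
Theorem~\ref{order} and put
\[
E=E_{\varphi,M,L}=\prod_{p\mid M}(1-\varphi(p)V_p)
\prod_{s\mid L}(1-s\,\vb(s)V_s)\,E_\varphi\in\cE_2(N),
\]
where $p$ and $s$ run over primes. Following Stevens~\cite{St2}, let $C_N(E)$
be the group of classes of the divisors $h(\delta(E))$. Here $h$ runs over the
homomorphisms to $\Z$ from the group spanned by the coefficients of
$\delta(E)$, and it is applied coefficientwise. Proposition~\ref{key} bounds
$C_N(E)$ from below. For the opposite bound we express $E$ in terms of Siegel
units.

\subsection{Siegel units and the boundary of \texorpdfstring{$E$}{E}}
For $v=(v_1,v_2)\in\frac1f\Z^2\smallsetminus\Z^2$, let $g_v$ be the Siegel
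function. We recall the following from \cite[Chapter 2, \S1]{KL}. The power
$g_v^{12f}$ is a modular unit for $\Ga(f)$, it depends only on $v$ modulo
$\Z^2$, and $g_v^{12f}\circ\gamma=g_{v\gamma}^{12f}$ for $\gamma\in\SL_2(\Z)$.
Its product expansion gives
\begin{equation}\label{siegel}
\dlog g_v=\tfrac12B_2(v_1)-\sum_{\pm}\ \sum_{0<t\in\pm v_1+\Z}\ \sum_{m\ge1}
t\,e^{\pm2\pi imv_2}q^{tm},
\end{equation}
where $B_2(t)=\frac1{2\pi^2}\sum_{m\ne0}e^{2\pi imt}/m^2$ is the periodic
Bernoulli function. We also use the identity
$\sum_{b \bmod f}\vb(b)e^{2\pi imb/f}=\varphi(m)\tau(\vb)$, which holds for all
integers $m$ because $\varphi$ is primitive.

\begin{lemma}\label{span}
The series $E$ is an $R$-linear combination of series $\dlog u$, with $u$ a
modular unit on $X_0(N)$.
\end{lemma}

\begin{proof}
Put $W=\sum_{a,b}\vb(ab)\dlog g_{(a/f,b/f)}$, where $a$ and $b$ run over
$(\Z/f\Z)^\times$. By \eqref{siegel},
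\begin{equation}\label{W}
V_fW=-\frac{2\tau(\vb)}f\,E_\varphi .
\end{equation}
For $c\in(\Z/f\Z)^\times$, let $u_c(z)=\prod_{ab=c}g_{(a/f,b/f)}(fz)^{12f}$. If
$\gamma\in\Ga_0(f^2)$, then $f\cdot\gamma(z)=\gamma'(fz)$ for a matrix
$\gamma'\in\SL_2(\Z)$ which is diagonal modulo $f$. Such a matrix permutes the
pairs $(a,b)$ with $ab=c$, so $u_c$ is a modular unit on $X_0(f^2)$. Now
\eqref{W} reads
\[
\sum_c\vb(c)\dlog u_c=-24f\,\tau(\vb)\,E_\varphi,
\]
and $24f\,\tau(\vb)\in R^\times$. Finally,
$V_d\dlog u_c=\frac1d\dlog(V_du_c)$ for $d\mid ML$.
\end{proof}

\begin{lemma}\label{residues}
We have $\delta(E)=\beta D$, where $\beta$ is given by \eqref{beta} and
\[
D=\sum\varphi(xy/f)\,\mu(\gcd(y,L))\,\{x/y\}.
\]
Here $\mu$ is the M\"obius function, and the sum is over the cusps $x/y$ of
$X_0(N)$, written in lowest terms, with $f\mid y$ and $\gcd(y/f,fM)=1$.
\end{lemma}

\begin{proof}
For a weight two form $G$, let $c_G(x,y)$ be the constant term of $G|\gamma$,
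where $\gamma\in\SL_2(\Z)$ has first column $(x,y)$. Let $e=\gcd(d,y)$. Writing
$\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)\gamma
=\gamma'\left(\begin{smallmatrix}e&*\\0&d/e\end{smallmatrix}\right)$ with
$\gamma'\in\SL_2(\Z)$, we get
\begin{equation}\label{Vd}
c_{V_dG}(x,y)=(e/d)^2\,c_G(dx/e,\,y/e).
\end{equation}
By \eqref{siegel} and the Fourier series of $B_2$,
\[
c_W(x,y)=\frac12\sum_{a,b}\vb(ab)B_2\Bigl(\frac{ax+by}f\Bigr)
=\varphi(xy)\,\frac{\tau(\vb)^2}{2\pi^2}\sum_{m\ge1}\frac{\varphi(m)^2}{m^2}.
\]
The same Fourier series gives
\[
B_{2,\overline\xi}=n\sum_{a \bmod n}\overline\xi(a)B_2(a/n)
=\frac{n\,\tau(\overline\xi)}{\pi^2}\sum_{m\ge1}\frac{\xi(m)}{m^2}.
\]
By \eqref{W} and \eqref{Vd}, it follows that $c_{E_\varphi}(x,y)=0$ if
$f\nmid y$, and that for $f\mid y$
\[
c_{E_\varphi}(x,y)=-\frac f{4n}\cdot\frac{\tau(\vb)}{\tau(\overline\xi)}\cdot
B_{2,\overline\xi}\prod_{p\mid f}\Bigl(1-\frac{\xi(p)}{p^2}\Bigr)
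\cdot\varphi(xy/f).
\]
For $d\mid ML$, formula \eqref{Vd} shows that $V_d$ multiplies this constant
term by one factor for each prime $p\mid d$, namely $\vb(p)$ if $p\mid y$ and
$\varphi(p)/p^2$ if $p\nmid y$. Hence $c_E(x,y)=0$ unless $x/y$ is as in the
statement, in which case
\[
c_E(x,y)=c_{E_\varphi}(x,y)\prod_{p\mid M}\Bigl(1-\frac{\xi(p)}{p^2}\Bigr)
\prod_{s\mid L,\ s\mid y}(1-s)\prod_{s\mid L,\ s\nmid y}\Bigl(1-\frac1s\Bigr).
\]
Such a cusp has width $N/\gcd(N,y^2)=N_1ML/(f^2\gcd(y,L))$. Multiplying by the
width gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{order}}
Let $\Lambda=\Z[\varphi]$. The coefficients of $D$ span $\Lambda$ over $\Z$, so
$C_N(E)$ is the image of
\[
\Lambda^\vee=\Hom_\Z(\Lambda,\Z)\longrightarrow C_N,\qquad h\mapsto[h(D)].
\]
The cusps are defined over $\Q(\zeta_N)$. The automorphism
$\sigma_a:\zeta_N\mapsto\zeta_N^a$ sends the cusp with coordinates $(x,y)$
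modulo $N$ to the cusp with coordinates $(x,a^{-1}y)$
\cite[Theorem 1.3.1]{St1}. Hence
\[
\sigma_a\,h(D)=h(\varphi(a)D).
\]
This shows that the points of $C_N(E)$ are defined over $\Q(\zeta_f)$, and that
the kernel of $h\mapsto[h(D)]$ is a $\Lambda$-submodule of $\Lambda^\vee$.

The ring $\Lambda$ is generated by one element, so $\Lambda^\vee$ is free of
rank one over $\Lambda$. Therefore $C_N(E)\simeq\Lambda/J$, where $J$ is the
set of $a\in\Lambda$ such that $[h(aD)]=0$ for all $h$. Equivalently, $J$ is
the annihilator of $[D]\in C_N\otimes\Lambda$. Since $R$ is flat over
$\Lambda$, the annihilator of $[D]\in C_N\otimes R$ is $JR$. It remains to show
that $JR=\beta R$.

By Lemma~\ref{span}, $\beta D=\delta(E)$ is an $R$-linear combination of
divisors of modular units. As the cusp $1/f$ has coefficient $1$ in $D$, we get
$\beta\in R$, and then $\beta\in JR$. Conversely, let $a\in J$.
Proposition~\ref{key} gives $a/\beta\in\cO$ for every $\ell\nmid6N$ and every
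isomorphism $\CC\simeq\overline\Q_\ell$. So the element $a/\beta$ of the
cyclotomic field $\Q(\zeta_f,\varphi)$ is integral away from $6N$, and it lies
in $R$. \qed

\section{Explicit examples}

We illustrate the results at two of the levels considered in
\cite[\S7]{BKM}.

\begin{example}
Let $N=121$, let $\varphi$ be the quadratic character of conductor $11$, and
let $M=L=1$. Then $\beta=-5\sqrt{-11}/11$ and
$D=\sum_{x=1}^{10}\varphi(x)\{x/11\}$. Up to powers of $2$, $3$ and $11$, the
class of $D$ has order $5$. By \eqref{equiv}, its $5$-primary part is a
non-zero point of $C_{121}[\m]$ for the non-rational ideal
\[
\m=\bigl(5,\ U_{11},\ T_r-\varphi(r)(1+r)\text{ for primes } r\neq11\bigr).
\]
\end{example}

\begin{example}\label{ex725}
Let $N=725=5^2\cdot29$, let $\varphi$ have conductor $5$ and order $4$, and let
$M=1$ and $L=29$. Here $B_{2,\overline\xi}=\frac45$ and $\phi(L)=28$, so
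$\beta R=7R$. By Theorem~\ref{order}, the prime-to-$6N$ part of
$C_N(E_{\varphi,1,29})$ is $\Z[i]/(7)$, a group of order $49$. In particular,
$C_N(E_{\varphi,1,29})\otimes_\Z R\simeq(R/7R)^2$ is not a cyclic $R$-module.
This is why the tensor product in Theorem~\ref{order} is taken over
$\Z[\varphi]$.
\end{example}

\end{document}
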